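\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\OG{{\overleftarrow{G}}}
\def\ee{{\bf e}}

\begin{document}

\title{Periodic sets and almost 1-1 extensions of $G$-odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05; Secondary: 37B10}
\keywords{Almost 1-1 extension, odometer, regular recurrence, Toeplitz array}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cortez and Petite that the (strongly) regularly recurrent systems are the minimal almost 1-1 extensions of subodometers (of odometers), and that their regularly recurrent points are the points which are alone in their fiber. The only tool is that, in a minimal system, a closed set with finitely many translates is open. The characterization of $G$-Toeplitz subshifts follows.
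\end{abstract}

\maketitle

\section{Introduction}

An odometer is an inverse limit of finite systems, so each of its points returns close to itself along a subgroup of finite index. A point with this property is called regularly recurrent. One such point is enough to make a minimal system an almost 1-1 extension of an inverse limit of finite systems. The purpose of this note is to give a simpler proof of this fact and of its converse.

For $G=\Z$ the subject goes back to the Toeplitz flows of Jacobs and Keane \cite{JK}. Their description as almost 1-1 extensions of odometers is due to Markley and Paul \cite{MP}; see also \cite{DL} and the survey \cite{D}. Cortez \cite{Co} treated $\Z^d$. Cortez and Petite \cite[Theorem 2]{CP} proved the theorem for all finitely generated groups, where odometers have to be distinguished from subodometers. For Toeplitz subshifts see also Krieger \cite{Kr}.

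The proof in \cite{CP} passes to normal subgroups of finite index, shows by means of an auxiliary product system that their orbit closures are minimal, and turns these minimal sets into nested partitions. It then identifies the regularly recurrent points through the uniqueness of the maximal equicontinuous factor. The shortest version of the partition step known to us is that of Cortez and Hauser \cite[Proposition 3.2]{CH}. It also passes to a normal subgroup, and it quotes the result that almost periodicity is inherited by that subgroup.

The proof below needs no normal core, no inheritance theorem, no decomposition into minimal sets and no maximal equicontinuous factor. They are all replaced by Lemma \ref{open}: in a minimal system, a closed set with finitely many translates is open. Applied in the extension, this lemma shows that return times define a factor map onto a subodometer. Applied in the factor, it identifies the one-point fibers. The lemma is a variant of the classical remark that a minimal set is either open or nowhere dense (cf.\ \cite{GH}), and we do not claim it as new. The use of the orbit closure of a point under a subgroup of finite index is taken from the earlier proofs.

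Section 2 fixes the notation. Section 3 proves the characterization, for an arbitrary discrete group. In Section 4 we deduce the statement about Toeplitz subshifts, and we add a short proof that every subodometer has a Toeplitz extension of this kind.

\section{Definitions and background}

Throughout, $G$ is a discrete group with neutral element $e$, not necessarily finitely generated. A \emph{system} $(X,G)$ is an action of $G$ by homeomorphisms on a nonempty compact metric space. It is \emph{minimal} if all orbits are dense, that is, if $\emptyset$ and $X$ are the only closed invariant sets. For $x\in X$ and a subgroup $H$, we write $\Omega_H(x)$ for the closure of $H.x$. The set of \emph{return times} of $x$ to $A\subseteq X$ is $T_A(x)=\{g\in G: g.x\in A\}$. It satisfies
\begin{equation}\label{equiv}
T_A(g.x)=T_A(x)\,g^{-1}.
\end{equation}

A \emph{factor map} $\pi:X\to Y$ is a continuous equivariant surjection. It is \emph{almost 1-1} if the points of $Y$ with exactly one preimage form a residual set. When $Y$ is minimal, one such point suffices. Indeed, the set of these points is invariant, and it is the intersection of the open sets $\{y:\operatorname{diam}\pi^{-1}(y)<1/n\}$.

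\subsection{Odometers and subodometers}
Let $\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ be subgroups of finite index in $G$. The associated \emph{subodometer} is the compact space
$$
\OG=\Big\{(a_n)_{n\geq0}\in\prod_{n\geq 0}G/\Gamma_n:\ a_{n+1}\subseteq a_n \text{ for all } n\Big\},
$$
on which $G$ acts by left multiplication. It is an \emph{odometer} if all the $\Gamma_n$ are normal. We put $\ee=(\Gamma_n)_{n\geq 0}\in\OG$. The clopen cylinders $[n;a]=\{y\in\OG:y_n=a\}$ form a base of the topology. Since $G$ permutes the cylinders of each level transitively, $\OG$ is minimal and equicontinuous.

\section{Minimal almost 1-1 extensions of odometers and subodometers}

\subsection{Periodic sets}

\begin{definition}
A subset of a system is \emph{periodic} if it is closed and has finitely many translates. Equivalently, it is closed and invariant under a subgroup of finite index.
\end{definition}

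\begin{lemma}\label{open}
In a minimal system, every periodic set is open.
\end{lemma}

\begin{proof}
The boundary of a periodic set is closed, is nowhere dense, and has finitely many translates. The union of these translates is therefore closed, nowhere dense and invariant. By minimality it is empty.
\end{proof}

\subsection{Regular recurrence}
We use the definitions of \cite{CP}. A point $x$ is \emph{regularly recurrent} if, for each neighborhood $V$ of $x$, the set $T_V(x)$ contains a subgroup of finite index. It is \emph{strongly regularly recurrent} if each neighborhood of $x$ contains a clopen neighborhood $W$ of $x$ for which $T_W(x)$ is a normal subgroup of finite index. A system is \emph{(strongly) regularly recurrent} if it is the orbit closure of such a point.

\begin{lemma}\label{small}
Let $X=\Omega_G(x)$ with $x$ regularly recurrent. Then $X$ is minimal, and each neighborhood of $x$ contains a periodic set $A\ni x$. If $x$ is strongly regularly recurrent, $A$ can be chosen so that $T_A(x)$ is a normal subgroup.
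\end{lemma}

\begin{proof}
Let $V$ be a closed neighborhood of $x$ and let $H\subseteq T_V(x)$ be a subgroup of finite index. Then $A=\Omega_H(x)$ is periodic and $x\in A\subseteq V$. The union of the translates of $A$ is closed and contains $G.x$, so it is $X$. Hence every orbit meets $V$. As $V$ is arbitrary, every orbit closure contains $x$, and $X$ is minimal.

In the strong case take $H=T_W(x)$, with $W\subseteq V$ as in the definition. Then $H.x=W\cap G.x$ is dense in the clopen set $W$, so $A=W$.
\end{proof}

\begin{theorem}[Cortez--Petite]\label{main}
A minimal system $(X,G)$ is an almost 1-1 extension of a subodometer (resp.\ an odometer) if and only if it is regularly recurrent (resp.\ strongly regularly recurrent).

Moreover, if $\pi$ is any almost 1-1 factor map from $X$ onto a subodometer (resp.\ an odometer), then $x\in X$ is regularly recurrent (resp.\ strongly regularly recurrent) if and only if $\pi^{-1}(\pi(x))=\{x\}$.
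\end{theorem}

\begin{proof}
Steps 1 and 2 give the first assertion. Steps 1 and 3 give the second, since a strongly regularly recurrent point is regularly recurrent.

\medskip
\noindent\emph{Step 1: a point alone in its fiber is (strongly) regularly recurrent.}
Let $\pi:X\to\OG$ be a factor map, let $\pi(x)=(a_n)_{n\geq0}$, and suppose that $\pi^{-1}(\pi(x))=\{x\}$. The clopen sets $W_n=\pi^{-1}[n;a_n]$ decrease to $\{x\}$, so by compactness they form a neighborhood base at $x$. The set $T_{W_n}(x)$ is the stabilizer of $a_n\in G/\Gamma_n$, which is a conjugate of $\Gamma_n$. Thus $x$ is regularly recurrent, and strongly so if the $\Gamma_n$ are normal.

\medskip
\noindent\emph{Step 2: a (strongly) regularly recurrent point yields a factor map.}
Let $x$ be regularly recurrent. By Lemma \ref{small} there are periodic sets $A_0,A_1,\ldots$ with $\bigcap_nA_n=\{x\}$. For $y\in X$ put
$$
f_n(y)=\big(T_{A_0}(y),\ldots,T_{A_n}(y)\big).
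$$
This value depends only on which translates of $A_0,\dots,A_n$ contain $y$. These translates are finite in number, and clopen by Lemma \ref{open}. So $f_n$ is locally constant and takes finitely many values. By \eqref{equiv} it is equivariant, when $g$ acts on subsets of $G$ by $S\mapsto Sg^{-1}$. Since $G.x$ is dense, the image of $f_n$ is the orbit of $f_n(x)$. We identify this finite orbit with $G/\Gamma_n$, where
\begin{equation}\label{groups}
\Gamma_n=\{g\in G:\ T_{A_i}(x)\,g=T_{A_i}(x)\ \text{ for } 0\leq i\leq n\}
\end{equation}
is the stabilizer of $f_n(x)$. The $\Gamma_n$ decrease, so they define a subodometer $\OG$.

The map $\pi=(f_n)_{n\geq0}:X\to\prod_nG/\Gamma_n$ is continuous and equivariant, and $\pi(x)=\ee$. Its image is therefore $\Omega_G(\ee)=\OG$. If $\pi(y)=\ee$, then $e\in T_{A_n}(x)=T_{A_n}(y)$ for all $n$, so $y\in\bigcap_nA_n=\{x\}$. Hence $\pi$ is almost 1-1.

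If $x$ is strongly regularly recurrent, choose the $A_i$ so that each $T_{A_i}(x)$ is a normal subgroup. Then \eqref{groups} reads $\Gamma_n=\bigcap_{i\leq n}T_{A_i}(x)$, and $\OG$ is an odometer.

\medskip
\noindent\emph{Step 3: a regularly recurrent point is alone in its fiber.}
Let $\pi:X\to\OG$ be almost 1-1, let $x$ be regularly recurrent, and let $x'\neq x$. Take a periodic set $A$ containing $x$ but not $x'$. By Lemma \ref{open}, $X\setminus A$ is closed. Hence
$$
B=\pi(A)\cap\pi(X\setminus A)
$$
is closed, and it is invariant under the stabilizer of $A$. So $B$ is periodic, and Lemma \ref{open}, applied now in $\OG$, shows that it is open. Every point of $B$ has at least two preimages, while the points with one preimage are dense. Thus $B=\emptyset$, and $\pi(x')\neq\pi(x)$.
\end{proof}

\begin{remark}
The translates of $A_n$ may overlap. For instance, let the symmetric group act on $\{1,2,3\}$, and take $x=1$ and $H=\langle(1\,2)\rangle$, so that $\Omega_H(x)=\{1,2\}$. The earlier proofs pass to a normal subgroup in order to make the translates disjoint. The maps $f_n$ do not require this.
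\end{remark}

\section{Toeplitz arrays}

In this section $G$ is countable and $\Sigma$ is a finite alphabet. The group acts on $\Sigma^G$ by $(g.x)(h)=x(hg)$. An element $x\in\Sigma^G$ is a \emph{Toeplitz array} if for each $h\in G$ there is a subgroup $\Gamma$ of finite index such that $x$ is constant on $h\Gamma$. A \emph{Toeplitz subshift} is the orbit closure of a Toeplitz array.

\begin{corollary}[Cortez--Petite]\label{toeplitz}
A subshift is Toeplitz if and only if it is a minimal almost 1-1 extension of a subodometer. Its Toeplitz arrays are then the points which are alone in their fiber.
\end{corollary}

\begin{proof}
The array $x$ is constant on $h\Gamma$ exactly when $\Gamma.x\subseteq\{w:w(h)=x(h)\}$. Finite intersections of the sets on the right form a neighborhood base at $x$, and finite intersections of subgroups of finite index have finite index. So the Toeplitz arrays are the regularly recurrent points of $\Sigma^G$. Now apply Lemma \ref{small} and Theorem \ref{main}.
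\end{proof}

Every subodometer occurs in Corollary \ref{toeplitz}, by \cite[Theorem 5]{CP}. The following proof is independent of Section 3, apart from the minimality in Lemma \ref{small}. It keeps the alternation of symbols used in \cite{CP}, but it needs neither fundamental domains nor essential periods. Reading an array from a function on the odometer is the known method of semicocycles, or windows; see \cite{D}, \cite[Section 5]{CP} and \cite{CDGJ}.

\begin{theorem}[Cortez--Petite]
For every subodometer $\OG$ there is a Toeplitz array $x\in\{0,1\}^G$ such that $\Omega_G(x)$ is a minimal almost 1-1 extension of $\OG$. In particular, $\OG$ is the maximal equicontinuous factor of $\Omega_G(x)$.
\end{theorem}

\begin{proof}
If the $\Gamma_n$ are eventually equal to some $\Gamma$, let $x$ be the indicator function of $\Gamma$. Its stabilizer is $\Gamma$, so its orbit is conjugate to $G/\Gamma=\OG$.

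Otherwise we may assume that $G=\Gamma_0\supsetneq\Gamma_1\supsetneq\cdots$. Then $\OG$ is uncountable, and we fix $z\in\OG\setminus G.\ee$. For $y\neq y'$ in $\OG$, let $\ell(y,y')$ be the largest $n$ with $y_n=y'_n$. The function $\ell$ is $G$-invariant. The sets $R_n=[n;z_n]\setminus[n+1;z_{n+1}]$ are nonempty and clopen, and they partition $\OG\setminus\{z\}$. Define
$$
f(y)=n \bmod 2\quad\text{for } y\in R_n,\qquad\qquad x(g)=f(g.\ee)\quad\text{for } g\in G.
$$
If $h.\ee\in R_n$, then $h\Gamma_{n+1}.\ee\subseteq R_n$. So $x$ is a Toeplitz array, and $\Omega_G(x)$ is minimal.

Let $Z$ be the orbit closure of $(x,\ee)$ in $\{0,1\}^G\times\OG$. Every $(w,y)\in Z$ satisfies
\begin{equation}\label{read}
w(h)=f(h.y)\quad\text{whenever } h.y\neq z,
\end{equation}
because this holds on the orbit of $(x,\ee)$ and $f$ is continuous away from $z$.

We claim that $w$ determines $y$. Given $y\neq y'$, put $n=\ell(y,y')$ and choose $h$ with $h.y\in R_{n+1}$. Since $\ell(h.y,h.y')=n$, we have $h.y'\in R_n$. Thus $f(h.y)\neq f(h.y')$, and \eqref{read} cannot hold for both $(w,y)$ and $(w,y')$.

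So the compact invariant set $Z$ is the graph of a continuous equivariant map $\pi:\Omega_G(x)\to\OG$, which is onto by minimality. The orbit of $\ee$ avoids $z$, so \eqref{read} gives $\pi^{-1}(\ee)=\{x\}$. Hence $\pi$ is almost 1-1.

The last assertion is a standard consequence. Suppose that $\pi(w)=\pi(w')$, and choose $g_i$ with $g_i.\pi(w)\to\ee$. By compactness, $g_i.w$ and $g_i.w'$ both tend to $x$. Every factor map onto an equicontinuous system therefore identifies $w$ and $w'$, and so it factors through $\pi$.
\end{proof}

\end{document}
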